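\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\p{\mathbb P^2}
\def\s{\Sigma^n_{k,d}}
\def\g{\Gamma}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\C{\mathbb C}
\def\Def{\operatorname{Def}}

\begin{document}
\title[Plane curves with the expected number of moduli]
{Plane curves with nodes and many cusps having the expected number of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\s$ be the variety of irreducible plane curves of degree $n$ and genus $g$ with $d$ nodes and $k$ cusps, and let $\rho=3n-2g-6$. For $\rho\le0$, Galati found a component of $\s$ with the expected number of moduli when $k\le 6$, and for $k$ up to about $n/3$ when the genus is large. We prove that such a component, generically smooth of the expected dimension, exists whenever
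$$d+2k\le \frac{n(n+3)}2-c,$$
where $c$ is an absolute constant. This is optimal up to the value of $c$. We also treat positive $\rho$, and we show that every component has $\dim\Sigma-8$ moduli if $n>12$ and $4d<(n-12)^2$, whatever the number of cusps.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\C$. Put $N=n(n+3)/2$, and let $\s\subset\mathbb P^N$ be the closure of the set of irreducible plane curves of degree $n$ whose singularities are $d$ nodes and $k$ ordinary cusps. Their genus, their Brill--Noether number and the expected dimension of $\s$ are
$$g=\binom{n-1}2-d-k,\qquad \rho=3n-2g-6,\qquad \chi=N-d-2k=3n+g-1-k.$$
On a component $\Sigma\subset\s$, normalization defines a rational map $\Sigma\dashrightarrow\mathcal M_g$. The dimension of its image is the \emph{number of moduli} of $\Sigma$. For $g\ge2$ its fibres contain $8$-dimensional orbits of $PGL_3$, which explains the following definition from \cite{G1}.

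\begin{definition}
For $g\ge2$, the expected number of moduli is
$$\min(3g-3,\ \chi-8)=\min(3g-3,\ 3g-3+\rho-k).$$
\end{definition}

Sernesi \cite{Se} proved that this number is attained when $k=0$. The main theorem of Galati \cite[theorem 4.9]{G1} gives a component attaining it when $\rho\le0$ and either $k\le6$, or $g\ge3n-9$ and $k\le6+[(n-8)/3]$. She also settled the case $k=1$ and, in \cite{G2}, sextics with six cusps. Her main theorem rests on linear normality and on the surjectivity of the Brill--Noether map. For the mere existence of a generically smooth component of dimension $\chi$, Shustin's patchworking \cite{Sh1} gives the sufficient condition $d+2k\le n^2/2-O(n)$, (see also \cite{GS}).

The main result of this paper, theorem \ref{main}, is the following.

\smallskip
\emph{There is an absolute constant $c$ such that, if $\rho\le 0$ and $d+2k\le N-c$, then $\s$ has a generically smooth component of dimension $\chi$ with the expected number of moduli.}
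\smallskip

The condition $d+2k\le N-8$ is necessary for such a component to exist. So the theorem covers the whole possible range up to an additive constant, including curves with $n(n+3)/4-O(1)$ cusps. Theorem \ref{allrho} extends it to arbitrary $\rho$, under a hypothesis slightly stronger than the Pl\"ucker inequalities. One cannot take $c=8$ or $c=9$. We do not compute $c$, and we do not decide whether the exceptions with $\chi\ge9$ are finite in number, (see remark \ref{sharp}). Proposition \ref{few} gives an explicit range, of about $7n/3$ cusps, which contains that of \cite[theorem 4.9]{G1} for $\rho\le0$ and $n\ge10$.

Section \ref{prel} contains the deformation theory and the projective duality that we need. In section \ref{exist} we construct components of bounded dimension with a prescribed number of cusps, by gluing Belyi functions along two interlocking chains. In section \ref{mod} we show that smoothing a bounded number of their singular points gives the expected number of moduli. We reach the remaining cases by an induction which uses the dual curve. The paper ends with theorem \ref{every}, which computes the number of moduli of \emph{every} component when $n>12$ and $4d<(n-12)^2$.

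\section{Preliminaries}\label{prel}
\subsection{On Severi--Enriques varieties and their duals}
Let $\g$ be a reduced plane curve with only nodes and cusps, let $f:C\to\g$ be its normalization, and let $R\subset C$ be the reduced preimage of the cusps. Set
$$\cN=\omega_C(3)(-R).$$
Then $f_*\cN$ is the product of $\cO_\g(n)$ and the Jacobian ideal, and $H^0(\cN)$ is the space of equisingular first order deformations. The curve is \emph{T-smooth} if $H^1(\cN)=0$. Equivalently, the forms of degree $n$ surject onto the sum of the Tjurina algebras of the singular points.

In this case the map from the germ of $\mathbb P^N$ to the product of the miniversal deformation spaces of the singular points is a submersion, (see \cite{W}, \cite{GK}). Hence the equisingular family is smooth of dimension $\chi$. Moreover, one may independently preserve or smooth each singular point, or turn a cusp into a node, and the resulting curves are T-smooth.

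\begin{definition}
The curve $\g$ is regular if $H^1(\cN(-Z))=0$ for every effective divisor $Z$ of degree at most $3$ on $C$. A component of $\s$ is T-smooth, or regular, if its general member is.
\end{definition}

Both properties are open in equisingular families. They depend only on the normalization map, so they pass to transversal unions, under which $\chi$ is additive.

\begin{lemma}\label{reg}
\emph{(a)} A general curve obtained from a regular curve by smoothing some singular points, or by turning a cusp into a node, is regular.

\emph{(b)} If $\g$ is irreducible and T-smooth, of degree $n\ge4$, then there is an irreducible regular curve of degree $n+3$ with the same number of cusps and expected dimension $\chi+15$.
\end{lemma}
\begin{proof}
If the cusp $f(p)$ is turned into a node, the normalizations form a smooth family, in which the bundle $\cN$ of the nearby curve specializes to $\cN(p)$. Regularity follows by semicontinuity.

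In a smoothing, we normalize the preserved singularities. We get a flat family whose special fibre is a partial normalization $C'$. The bundle of the nearby curve specializes to $\cN'=\omega_{C'}(3)(-R')$, where $R'$ corresponds to the preserved cusps. Since the relative Hilbert scheme is proper, it suffices to prove that $H^1(\mathcal I_Z\cN')=0$ for all subschemes $Z\subset C'$ of length $3$.

(a) Let $\nu:C\to C'$ be the normalization. At a node $uv=0$ we have $\nu_*\cN=(u,v)\cN'$, and an ideal of colength $e$ contains $(u^{a+1},v^{b+1})$ for some $a,b\geq0$ with $a+b=e$. At a cusp $\C[[s^2,s^3]]$ we have $\nu_*\cN=s^3\C[[s]]\cN'$, and an ideal of colength $e$ contains $s^{e+3}\C[[s]]$. So $\mathcal I_Z\cN'$ contains, with finite colength, a sheaf $\nu_*\cN(-Z')$ with $Z'$ effective of degree $3$. The vanishing follows.

(b) For $Z\subset C$ of degree $3$, the series $|\omega_C\otimes\cN^{-1}(Z)|$ has dimension at most $2$. As $Z$ varies, its divisors form a family of dimension at most $5$, so none of them contains a general effective divisor $P$ of degree $6$. By Serre duality, $H^1(\cN(P-Z))=0$ for all $Z$. A general cubic $Q$ through $P$ is smooth and transversal to $\g$. We smooth the six nodes $P$ of the T-smooth curve $\g\cup Q$. In the sequence
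$$0\to\omega_Q(3)\to\cN'\to\cN(P)\to0,$$
every subsheaf of colength at most $3$ of either outer term has vanishing $H^1$. So the same holds for $\cN'$. The new genus is $g+6$, which gives the value $\chi+15$.
\end{proof}

We call $(n,g,k)$ the \emph{type} of an irreducible curve. The dual type $(n^*,g,k^*)$ is defined by the Pl\"ucker formulas
$$n^*=2n+2g-2-k,\quad k^*=2n^*+2g-2-n,\quad d^*=\binom{n^*-1}2-g-k^*.$$
They give
\begin{equation}\label{id}
\chi=n+n^*-g+1,\qquad \rho-k=n+n^*-4g-4,\qquad k=4n+n^*-2\chi .
\end{equation}
In particular $\chi$ and $\rho-k$ are invariant under duality. Duality of equisingular families is studied in \cite{W} and \cite{KS}. We need the following version.

\begin{lemma}\label{dual}
The duals of the general members of a regular component have only nodes and cusps. They are dense in a regular component of the dual type, which has the same number of moduli.
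\end{lemma}
\begin{proof}
Let $u$ vary near a general point of the component. Let $x(u,s)$ and $\xi(u,s)$ be local parametrizations of the curve and of its dual, in homogeneous coordinates. The hyperplane bundle of the dual curve is $\omega_C(2)(-R)$, so $\cN$ is the product of the two hyperplane bundles. A tangent vector $\partial_u$ corresponds to the section $\langle\xi,x_u\rangle=-\langle\xi_u,x\rangle$ of $\cN$.

Let $\ell$ be a singular point of the dual curve, with branches of multiplicities $e_i$ at points $p_i\in C$. By generality these data persist as $u$ varies. So we may arrange that $\xi=\ell(u)+O(s^{e_i})$ near $p_i$. On $Z=\sum e_ip_i$ our section then equals $-\langle\ell_u,x\rangle$, while $\langle\ell,x\rangle$ vanishes on $Z$. Thus $H^0(\cN)\to H^0(\cN|_Z)$ has rank at most $2$, and regularity forces $\deg Z=2$.

If there are two branches, their tangents correspond to $f(p_1)$ and $f(p_2)$. These points differ, since $\g$ has no tangent branches, so $\ell$ is a node. If there is one branch, with vanishing sequence $(0,2,b)$, then $\g$ has vanishing sequence $(0,b-2,b)$ at $p_1$. Hence $b=3$ and $\ell$ is a cusp. Finally, the dual curve has the same bundle $\cN$, and by biduality the duals form a family of dimension $\chi$.
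\end{proof}

\subsection{Known results on the number of moduli}
We shall use two earlier results.

\begin{theorem}[Sernesi \cite{Se}]\label{sernesi}
For $2\le g\le\binom{n-1}2$, the variety $\Sigma^n_{0,d}$ has the expected number of moduli.
\end{theorem}

\begin{lemma}[{\cite{AG}, \cite[lemmas 3.2 and 4.4]{G1}}]\label{normal}
Let $\g$ be irreducible of degree $n\ge5$, with only nodes and cusps. If its singular points impose independent conditions on curves of degree $n-5$, then $h^0(\cO_C(1))=3$ and the Brill--Noether map $H^0(\cO_C(1))\otimes H^0(\omega_C(-1))\to H^0(\omega_C)$ is surjective.
\end{lemma}

\section{On the existence of T-smooth families of bounded dimension}\label{exist}
The construction of this section is a patchworking in the sense of Viro and Shustin \cite{Sh1}, but we give a direct proof. Our use of trees extends that of Chebyshev polynomials in \cite{Sh2}. Plane trees were used by Labs \cite{La} to produce hypersurfaces with many singular points.

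By a \emph{graph} we mean a connected graph on the sphere, with a chosen outer face, whose vertices have valency at most $3$. It may have $\epsilon\in\{0,1\}$ half-edges, that is, edges with a free end which is not a vertex. The degree of a face is the number of sides of edges on its boundary, a half-edge counting once. By Riemann's existence theorem, (see \cite[chapter 2]{LZ}), every graph is $\beta^{-1}([0,1])$ for a function
\begin{equation}\label{belyi}
\beta(x)=\frac{\lambda\,x^\epsilon B(x)^2}{\prod_{i=1}^s(x-a_i)^{w_i}}
\end{equation}
branched only over $0,1,\infty$. Here $B$ is monic, the fraction is in lowest terms, and $x^\epsilon B$ has simple roots. The roots of $B$ correspond to the edges, and the free end is $x=0$. A vertex of valency $v$ is a zero of order $v$ of $\beta-1$. A face of degree $w$ contains a pole of order $w$, which is $\infty$ for the outer face.

We call a first order variation of $(\lambda,B,a_1,\dots,a_s)$ \emph{equisingular} if $\dot\beta$ vanishes to order at least $v-1$ at every zero of order $v$ of $\beta-1$. The number of these linear conditions is $\tau(\beta)=\sum(v-1)$.

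\begin{lemma}\label{rigid}
For the function of a graph, $\tau(\beta)=\deg B+s+\epsilon-1$. Every equisingular variation comes from an infinitesimal affine change of $x$, which is a rescaling if $\epsilon=1$.
\end{lemma}
\begin{proof}
The form $d\beta/\beta$ has $\deg B+s+\epsilon+1$ simple poles and $\tau(\beta)$ zeros. This gives the formula. For an equisingular variation, $\dot\beta/\beta'$ is regular at the vertices. By \eqref{belyi} it is regular at the roots of $B$ and at the $a_i$, it is $O(x)$ at infinity, and it vanishes at $0$ if $\epsilon=1$. Since $\beta'$ has no other zeros, $\dot\beta/\beta'$ is a polynomial of degree at most one.
\end{proof}

A tree with $w$ edges gives a polynomial $\lambda B^2$ with $\tau=w-1$. Its number of trivalent vertices may be any integer from $0$ to $[(w-1)/2]$. We need three more kinds of functions.

\begin{lemma}\label{right}
Let $w,w'\ge13$ and $r$ be odd, and suppose that $\zeta=2r-w-w'-2\ge22$. For $14\le\kappa\le(r+3)/2$ there is a graph with $r$ edges, no half-edge, $\kappa$ trivalent vertices, outer face of degree $\zeta$, and inner faces of degrees $1,w,1,w'$. It has $\tau=r+3$.
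\end{lemma}
\begin{proof}
Take the tree with two trivalent vertices and four leaves, and attach a loop to each leaf. The faces have degrees $14,1,1,1,1$. On two of the loops insert $2$ or $4$ vertices, each carrying a pendant edge inside the loop. The inner degree becomes $7$ or $13$, and we choose these degrees congruent to $w$ and $w'$ modulo $4$.

The graph now has at most $14$ trivalent vertices, no bivalent ones, and outer degree at most $22$. Its number of edges is odd, so the outer degree is congruent to $\zeta$ modulo $4$. Each of the three large faces lies on both sides of some edge. We can raise the degree of that face by $4$ by inserting on this edge either two bivalent vertices, or one vertex with a pendant edge. Repeating this, we reach the required degrees. If we always make the second choice, then $2\kappa=\tau=r+3$. Mixing the two choices gives the other values.
\end{proof}

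The next lemma corrects a parity, which would otherwise force about $n$ nodes on our curves.

\begin{lemma}\label{left}
There are an odd integer $l\ge21$, a number $\theta\ne0,1$, and two functions $\beta^{(1)}$, $\beta^{(3)}$ of the form \eqref{belyi}, in lowest terms, with the following properties.
\begin{enumerate}
\item Both have $\epsilon=1$ and exactly three finite poles, all simple, two of which have ratio $\theta$. All multiple zeros of $\beta^{(i)}-1$ are triple.
\item For $\beta^{(3)}$ we have $\deg B=l$ and $\tau=l+3$. Every equisingular variation is a rescaling of $x$.
\item For $\beta^{(1)}$ we have $\deg B=4$ and $\tau=6$. Every equisingular variation which preserves the ratio $\theta$ is a rescaling of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an edge ending in a loop a \emph{lollipop}. Join two vertices by two edges. Attach a lollipop to one and a half-edge to the other, both in the outer face. The function of this graph is
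$$\frac{\lambda xB(x)^2}{(x-1)(x-b)(x-\theta b)},\qquad \deg B=4,$$
with $\theta=1$, and it takes the value $1$ at three triple points. By lemma \ref{rigid}, the six equations expressing this have invertible Jacobian in the six variables $(\lambda,B,b)$. The implicit function theorem gives $\beta^{(1)}$ for every $\theta\ne1$ close enough to $1$.

Now take a path $v_0v_1\dots v_{M+1}$. Attach two lollipops to $v_0$, a pendant edge to each of $v_1,\dots,v_M$, and a lollipop and a half-edge to $v_{M+1}$. This graph has $l=2M+7$ edges, three inner faces of degree $1$, and no bivalent vertex. Let $\beta^{(3)}$ be its function, and let $b,b'$ be the poles in the two loops next to $v_0$. It remains to show that $b'/b\to1$ as $M\to\infty$.

The equation $2\beta^{(3)}-1=\cos\omega$ identifies the punctured outer face with a quotient of the half plane $\operatorname{Im}\omega>0$ by a real translation. Each side of an edge becomes an interval of length $2\pi$. The two sides of $v_{i-1}v_i$ are glued by a reflection. The interval between them which runs around the two loops has length $2\pi(4i+2)$. So the semicircles joining glued points sweep out an annulus of modulus $\frac1\pi\log(1+\frac1{2i+1})$. These annuli are disjoint, and they separate $\{b,b'\}$ from $\{0,\infty\}$. The sum of their moduli diverges with $M$. By the inequalities of Gr\"otzsch and Teichm\"uller \cite[chapter 4]{Ah}, $b'/b\to1$.
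\end{proof}

We fix $l$, $\theta$, $\beta^{(1)}$ and $\beta^{(3)}$ once and for all.

\begin{theorem}\label{chain}
There is a constant $c_0$ such that, for $n\ge c_0$ and $c_0n\le k\le N/2-c_0$, there exists an irreducible T-smooth curve of degree $n$, with $k$ cusps and otherwise only nodes, for which $\chi\le c_0$.
\end{theorem}
\begin{proof}
\emph{Step 1: the shape of the equation.} Use coordinates $(X_0:X_1:X_2)=(1:xy:xy^2)$. A form of degree $n$ becomes
$$F=\sum_{j=0}^{2n}P_j(x)y^j,$$
where $P_j$ is $x^{\lceil j/2\rceil}$ times a polynomial of degree at most $m_j$, and $m_j=m_{2n-j}=[j/2]$ for $j\le n$. We call $j$ a \emph{row}. Note that $\sum(m_j+1)=N+1$.

Put $J=4l$, and let $J'>J$ be the largest multiple of $4$ smaller than $n$. A row $j$ with $J<j<J'$ and its mirror $2n-j$ are called \emph{active}. The number of inactive rows is bounded. For $J\le j\le J'$ set
$$l_j=1,\ 4,\ 2,\ l\qquad\text{for}\qquad j\equiv0,\ 1,\ 2,\ 3\pmod 4.$$
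Set $l_j=0$ for the other $j\le n$, and $l_{2n-j}=l_j$. Put $r_j=m_j-l_j$ and $e_j=\lceil j/2\rceil+l_j$. In an active row $r_j\ge l$, and $r_j$ and $j$ have opposite parity. The number $2e_j-e_{j-1}-e_{j+1}$ equals $2l_j-2>0$ for odd active $j$. For even active $j$ it equals
$$-(2r_j-r_{j-1}-r_{j+1})=-(l+5-2l_j)\le-22.$$
So we can choose integers $\nu_j$ such that, for $0<j<2n$, the numbers
$$D_j=\nu_{j-1}-2\nu_j+\nu_{j+1},\qquad E_j=D_j+2e_j-e_{j-1}-e_{j+1}$$
are as follows: $D_j=0$ for odd active $j$, $E_j=0$ for even active $j$, and all the others are positive. The $E_j$ are the second differences of $\nu_j-e_j$.

For a small parameter $t$, put $z=1/(tx)$ and
$$P_j=u_j\,t^{\nu_j}x^{\lceil j/2\rceil}L_j(x)\,z^{-r_j}R_j(z),$$
with $u_j\in\C^*$ and $L_j$, $R_j$ monic of degrees $l_j$, $r_j$. The $L_j$ do not involve $t$, nor do the $R_j$ for even active $j$. The other $R_j$ are products of \emph{clusters}. A cluster of size $w$ and centre $a$ in row $j$ is a polynomial
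$$\varepsilon^wT\big((z-a)/\varepsilon\big),\qquad \varepsilon=t^{E_j/(2w)},$$
where $T$ is monic of degree $w$ and its roots have sum zero. For odd active $j$ we take two clusters, of sizes $1$ and $r_j-1$. For inactive $j$ with $r_j>0$ we take one cluster. Let $\bar R_j$ be the value of $R_j$ at $t=0$.

\emph{Step 2: the initial values.} Put $\beta_j=P_j^2/(4P_{j-1}P_{j+1})$ and $\lambda_j=u_j^2/(4u_{j-1}u_{j+1})$. The $\lambda_j$ can be chosen independently. As $t\to0$,
\begin{align}
\beta_j&\to\lambda_j\,xL_j^2/(L_{j-1}L_{j+1})&&\text{for odd active $j$ and fixed $x$,}\label{L}\\
\beta_j&\to\lambda_j\,R_j^2/(\bar R_{j-1}\bar R_{j+1})&&\text{for even active $j$ and fixed $z$.}\label{R}
\end{align}
Here and in step 4 we describe the active rows $j<n$. Their mirrors are treated in the same way.

Choose a nonzero root for $L_J$. Going through the odd active rows in increasing order, we make \eqref{L} a rescaling of $\beta^{(1)}$ for $j\equiv1$, and of $\beta^{(3)}$ for $j\equiv3\pmod4$. The poles of ratio $\theta$ are always placed in the adjacent row congruent to $2$. At each stage $L_{j-1}$ determines the rescaling, which determines $\lambda_j$, $L_j$ and $L_{j+1}$.

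Similarly, choose two distinct centres in row $J+1$. Going through the even active rows, we make \eqref{R} a function of lemma \ref{right}, with $r=r_j$, $w=r_{j-1}-1$ and $w'=r_{j+1}-1$. An affine change of $z$ puts poles of orders $1$ and $w$ at the centres of row $j-1$. The other two finite poles are taken as the centres of row $j+1$. After a common general translation, none of the centres or vertices is at $z=0$. In the inactive rows we choose $\lambda_j$ and the centres generically.

Besides \eqref{L} and \eqref{R}, we have the following limits for fixed $\xi$:
\begin{align}
\beta_j&\to\gamma\,T(\xi)^2&&\text{for $z=a+\varepsilon\xi$, at a cluster of row $j$,}\label{T}\\
\beta_j&\to\gamma\,\xi^2&&\text{for $x=a+t^{D_j/2}\xi$, if $j$ is even and $L_j(a)=0$,}\label{one}\\
\beta_j&\to\gamma\,\xi&&\text{for $x=t^{D_j}\xi$, if $j$ is odd and inactive.}\label{half}
\end{align}
In each case $\gamma$ is a finite nonzero constant, because the other factors of rows $j$ and $j\pm1$ do not vanish at the point concerned. It does not depend on any of the polynomials $T$. We choose each $T$ so that $\gamma T^2$ is the function of a tree, as we may after an affine change of $\xi$.

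\emph{Step 3: the local models.} We call each of \eqref{L}--\eqref{half} a \emph{chart} of row $j$. We write $\xi$ for its coordinate and $\beta$ for its limit function. Set $o_i=\nu_i$ in \eqref{L} and \eqref{one}, $o_i=\nu_i-e_i$ in \eqref{R} and \eqref{T}, and $o_i=\nu_i+iD_j/2$ in \eqref{half}. In the chart, $P_i=O(t^{o_i})$ for all $i$. Moreover $P_{j\pm1}$ has order exactly $o_{j\pm1}$, and $P_j$ has order $(o_{j-1}+o_{j+1})/2$.

The sequence $o_i$ is convex, and no two consecutive second differences vanish. So for $|i-j|\ge2$ the point $(i,o_i)$ lies strictly above the line through the points $(j\pm1,o_{j\pm1})$. Substitute $y=t^{(o_{j-1}-o_{j+1})/2}\eta$, and divide $F$ by $\eta^{j-1}$ and by a power of $t$. The result is holomorphic in a root of $t$ and in all the other parameters. At $t=0$ it equals
$$A_-+A_0\eta+A_+\eta^2=A_+\Big(\eta+\frac{A_0}{2A_+}\Big)^2+A_-(1-\beta),$$
where $A_-,A_0,A_+$ are functions of $\xi$ which do not vanish where $\beta=1$.

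Thus a zero $q$ of order $v=1,2,3$ of $\beta-1$ gives a smooth point, a node or a cusp respectively. It is a solution of $F=F_\eta=0$ of multiplicity $v$. Its Tjurina algebra is $\C[\xi]/(\xi-q)^{v-1}$, in which a variation of the parameters has class $-A_-\dot\beta$.

\emph{Step 4: the singular points persist.} We let the following parameters vary:
\begin{itemize}
\item $\lambda_j$, $L_j$ and the roots of $L_{j+1}$, for odd active $j$;
\item $\lambda_j$, $R_j$ and the centres of row $j+1$, for even active $j$;
\item all the polynomials $T$.
\end{itemize}
Their number is $\sum\tau(\beta)$, summed over the charts. Indeed, two consecutive charts \eqref{L}, with $j\equiv1,3$, have $7+(l+2)=6+(l+3)$ parameters. A chart \eqref{R} has $r_j+3$, and a cluster has $w-1$.

Consider a variation which is equisingular in every chart. By lemma \ref{left}, it is a rescaling in the charts \eqref{L} with $j\equiv3$. So it preserves the ratios $\theta$, and it is a rescaling in those with $j\equiv1$ too. Consecutive charts share a nonzero pole, and the root of $L_J$ is fixed. Hence all these rescalings are trivial. In the charts \eqref{R} the variation is affine, by lemma \ref{rigid}. Consecutive charts share two poles, and the first two are fixed, so it is trivial there too. Then the constants $\gamma$ do not vary. Each $T$ is monic with roots of sum zero, so lemma \ref{rigid} gives $\dot T=0$.

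Therefore, at $t=0$, the map from our parameters to the product of the miniversal deformation spaces of all the nodes and cusps has invertible differential. By the implicit function theorem, for small $t\ne0$ there are nearby values of the parameters for which all these nodes and cusps persist, and the differential is still invertible. For $t\ne0$ the pairs $(\xi,\eta)$ are local coordinates on $\p$. Their dependence on the parameters does not affect classes in the Tjurina algebras. So the forms of degree $n$ surject onto the sum of these algebras.

\emph{Step 5: there are no other singular points.} The solutions of $F=yF_y=0$ found in different charts are distinct. Indeed, at such a point the three dominant terms of $F$ determine the row, and then $x$ determines the chart. With multiplicities, row $j$ gives $2m_j$ solutions, and one more if $j$ is odd. The total is $2(N-2n)+n=n^2$.

Now $F$ and $yF_y=X_1F_{X_1}+2X_2F_{X_2}$ are forms of degree $n$. By B\'ezout's theorem, having $n^2$ isolated common zeros, they have no common factor and no further common zeros. So the curve $F=0$ is reduced, its singular points are those of step 4, and it is T-smooth.

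\emph{Step 6: the count.} We have $d+2k=\sum\tau(\beta)$. The active rows $j<n$ with $j\equiv0,1,2,3$ contribute $m_j+2$, $m_j$, $m_j+1$, $m_j+1$ respectively, and so do their mirrors. An inactive row contributes at least $m_j-2$. Since $\sum(m_j+1)=N+1$, the number $\chi$ is bounded independently of $n$.

The cusps correspond to the triple zeros of the functions $\beta-1$. In each tree and in each graph of lemma \ref{right} we may change their number one at a time. The smallest total is $O(n)$. For the largest total there are no nodes in the active rows, since the clusters there have odd size, and there is at most one node in each inactive row. So the largest total is $N/2-O(1)$, and all the intermediate values occur.

Finally, each irreducible component of the curve contributes at least $2$ to $h^0(\cN)=\chi$. So smoothing fewer than $\chi$ nodes makes the curve irreducible.
\end{proof}

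\begin{corollary}\label{bounded}
There are integers $n_1$ and $c_1$ such that, for $n\ge n_1$ and $9n\le2k\le N-2c_1$, there exists an irreducible T-smooth curve of degree $n$ with $k$ cusps and $\chi\le c_1$. If moreover $2k\le N-3n-2c_1$, it can be chosen regular.
\end{corollary}
\begin{proof}
For $k\ge c_0n$, the first claim is theorem \ref{chain}. For the second, apply that theorem in degree $n-3$, where $N$ is replaced by $N-3n$, and then apply lemma \ref{reg}(b).

Let now $9n/2\le k<c_0n$, and put $a=[n^{2/3}]$. By the case just treated, for large $n$ there is a regular component of bounded dimension, with degree $a$ and $n-a$ cusps. By lemma \ref{dual} and \eqref{id}, the dual $\g_1$ of its general member is regular, of degree $b=n-5a+O(1)$, with $k_1=4n+O(a)$ cusps. We have $n-b=5a+O(1)$ and $n/3\le k-k_1\le c_0n$. So the same case gives a regular curve $\g_2$ of degree $n-b$ with $k-k_1$ cusps and bounded $\chi$. Move $\g_2$ by a general projectivity, and smooth one point of $\g_1\cap\g_2$. The resulting curve is regular by lemma \ref{reg}(a).
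\end{proof}

\section{Families of plane curves with nodes and cusps with the expected number of moduli}\label{mod}
We call a component of genus $g\ge2$ \emph{good} if it is T-smooth and has $\chi-8$ moduli, and \emph{very good} if it is also regular. Such a component has the expected number of moduli. A type is good, or very good, if it has such a component.

Let $\g$ be a general member of a T-smooth component $\Sigma$ of genus $g\ge2$. We call a set $S$ of singular points of $\g$ \emph{rigidifying} if the fibre through $\g$ of the local classifying map $\Sigma\to\Def(C,f^{-1}(S))$ has dimension $8$. A set containing a rigidifying set is rigidifying. If $\Sigma$ is good, the empty set is rigidifying. In that case, and for $k<3n$, part (a) below is \cite[proposition 2.2]{G2}.

\begin{lemma}\label{smooth}
\emph{(a)} Smoothing a rigidifying set gives a good component, which is very good if $\Sigma$ is regular.

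\emph{(b)} There is a rigidifying set with at most $\chi$ elements.
\end{lemma}
\begin{proof}
(a) Let $V$ be the smooth germ of deformations of $\g$ which preserve the singular points outside $S$. Normalizing these points gives a deformation of a partial normalization $C_S$, hence a map $V\to\Def(C_S)$. Its central fibre lies in $\Sigma$ and has dimension $8$. So all nearby fibres have dimension at most $8$. Let $g'$ be the arithmetic genus of $C_S$. As $C_S$ has no vector fields, $\Def(C_S)$ is smooth of dimension $3g'-3$. By openness of versality, its locus of smooth curves maps to $\mathcal M_{g'}$ with discrete fibres. So the new component has $\dim V-8$ moduli. Regularity follows from lemma \ref{reg}(a).

(b) The fibre $\Phi$ of $\Sigma\to\Def(C)$ through $\g$ is smooth. Each preimage of a singular point defines a holomorphic map $\Phi\to C$. On a common level set of all these maps, the abstract singular curve $\g$ is constant. Since $n\ge4$, we have $H^i(T_{\p}(-n))=0$ for $i=0,1$, and so $h^0(T_{\p}|_\g)=8$. Thus the level sets have dimension $8$, and at a general point the differentials of these maps span a space of dimension $\dim\Phi-8\le\chi$. Choose a basis among them, and take for $S$ the corresponding singular points.
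\end{proof}

\begin{proposition}\label{many}
A type with $n\ge n_1$, $2k\ge9n$, $d\ge0$ and $\chi\ge4c_1$ is good. It is very good if $d\ge3n$.
\end{proposition}
\begin{proof}
We have $2(k+c_1)\le N-d-2c_1$. So corollary \ref{bounded} gives a T-smooth component of degree $n$, with $k+c_1$ cusps and of dimension $\chi_0\le c_1$, which is regular if $d\ge3n$. Its genus is $\chi_0+k+c_1-3n+1\ge2$. Its number of nodes is $d_0=d+\chi-2c_1-\chi_0\ge d+c_1$. By lemma \ref{smooth}(b), some set of $c_1$ cusps and $d_0-d$ nodes is rigidifying. We smooth this set.
\end{proof}

To treat fewer cusps, we use two operations which preserve $\rho-k$.

\begin{lemma}\label{step}
Let $(n,g,k)$ be very good. If $k>0$, then $(n+3,g+1,k+7)$ is very good. If $k^*>0$, then $(n+1,g+1,k+1)$ is very good. Both operations increase $k^*$.
\end{lemma}
\begin{proof}
The two operations add $(3,1,1)$ and $(1,3,1)$ to $(n,n^*,g)$. So they are dual to each other, and by lemma \ref{dual} it suffices to treat the first.

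Let $\g$ be general in a very good component $\Sigma$, and let $f(p)$ be a cusp. Turning this cusp into a node gives a family of maps $\mathcal C\to\p$ over a smooth germ $V$ of dimension $\chi+1$. There is a coordinate $\varepsilon$ on $V$ with $\Sigma=\{\varepsilon=0\}$. Near $p$ the maps are
$$s\mapsto\Psi_v(s^2,s^3+\varepsilon s),\qquad v\in V,$$
where $\Psi_v$ is a local biholomorphism into an affine chart of $\p$. The determinant of the first two derivatives with respect to $s$ is
$$W=\det(D\Psi_v)\,(6s^2-2\varepsilon)+O\big((|s|+|\varepsilon|)^3\big).$$
So $V'=\{W=0\}\subset\mathcal C$ is smooth at $p$ and is a double cover of $V$. Its general point is a flex of a general member of a regular component of degree $n$, class $n^*+1$ and genus $g$.

At $p$, the germs $V'$ and $\mathcal C|_\Sigma$ have the same tangent space $\{d\varepsilon=0\}$. The space $\Def(C,p)$ is a germ of the universal curve over $\Def(C)$. Hence the differentials of $V'\to\Def(C,p)$ and of $\Sigma\to\Def(C)$ have isomorphic kernels, of dimension $8$. So all fibres of $V'\to\Def(C,p)$ near $p$ have dimension at most $8$. This says that the flex gives a rigidifying cusp of the dual curve. Smoothing this cusp gives a very good component of degree $n^*+1$, class $n+3$ and genus $g+1$. Its dual is the required component.
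\end{proof}

\begin{proposition}\label{few}
Let $d,k\ge0$ and $\rho\le k$. If $k\le n-4$ or $3k\le7(n-8)$, then the type is very good.
\end{proposition}
\begin{proof}
If $k\le n-4$, put $i=k$ and $j=0$. Otherwise write $k=i+7j$ with $1\le i\le7$, so that $i+3j\le3k/7+4$. In both cases $n_0=n-i-3j\ge4$. Let $g_0=\lceil(3n_0-6)/2\rceil$, so that $3\le g_0\le\binom{n_0-1}2$. Nodal curves of type $(n_0,g_0,0)$ are regular, as $\deg\cN=2g_0-2+3n_0$, and they have $k^*>0$. By theorem \ref{sernesi}, this type is very good.

Apply the second operation of lemma \ref{step} $i$ times, and then the first $j$ times. We get a very good type $(n,g_1,k)$ for which $k-\rho$ is $0$ or $1$. Hence $g_1\le g$, and we conclude by smoothing $g-g_1$ nodes.
\end{proof}

\begin{proposition}\label{half-range}
There is a constant $c_2$ such that every type with $d,k\ge0$, $\rho\le k$, $0<n\le n^*$ and $\chi\ge c_2$ is good. It is very good if $d\ge3n$.
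\end{proposition}
\begin{proof}
Since $\chi\le N$, we may assume that $n$ is large. By propositions \ref{many} and \ref{few}, we may assume that $7(n-8)/3<k<9n/2$. We show that for large $n$ all such types with $d\ge0$ and $n\le n^*$ are very good. Smoothing a node preserves $n$ and $k$ and raises $n^*$ by $2$. So it suffices to treat the case $n^*-n\in\{0,1\}$.

Put $j=\lceil(9n-2k)/20\rceil$ and $(n_0,g_0,k_0)=(n-4j,g-2j,k-8j)$. Then
$$0\le2k_0-9n_0<20,\qquad k_0-2n_0=k-2n>n/3-19,\qquad n_0^*-n_0=n^*-n.$$
So $n_0$ tends to infinity with $n$. Moreover $g_0=7n_0/4+O(1)$, $\chi_0=n_0/4+O(1)$ and $d_0=n_0^2/2+O(n_0)$. By proposition \ref{many} this type is very good, and $k_0^*\ge k_0>0$. Applying each operation of lemma \ref{step} $j$ times, we reach $(n,g,k)$.
\end{proof}

\begin{theorem}\label{allrho}
There is an absolute constant $c_3$ with the following property. Suppose that $n,n^*>0$, that $d,k,k^*\ge0$ and $d^*\ge3n^*$, and that the expected number of moduli is at least $c_3$. Then $\s$ has a T-smooth component with the expected number of moduli.
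\end{theorem}
\begin{proof}
By lemma \ref{dual}, it suffices to treat the types with $n\le n^*$ and $d,k\ge0$, provided that the component we find is regular when $d\ge3n$. If $\rho\le k$, this is proposition \ref{half-range}.

Let $k<\rho$ and put $a=\min(n,2g+2)$. Consider the type of genus $g$, degree $a$ and class $4g+4-a$. Its number of cusps equals its Brill--Noether number $3a-2g-6>0$, and its expected dimension is $3g+5$. Since $g$ is large and $g<3a/2$, it has at least $3a$ nodes. By proposition \ref{half-range}, it has a regular component dominating $\mathcal M_g$.

Turning a cusp into a node raises the class by one, and it preserves the degree, the regularity and the dominance. The dual operation raises the degree by one. If $a<n$, we alternate the two until degree and class both equal $n$. This is possible because cusps and flexes exist whenever degree and class differ by at most one. In either case, we then raise the class to $n^*$.
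\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $c$ such that, if $n\geq4$, $d,k\ge0$, $\rho\le0$ and
$$d+2k\le\frac{n(n+3)}2-c,$$
then $\s$ has a generically smooth component of dimension $3n+g-1-k$ whose number of moduli is the expected one, $3g-3+\rho-k$.
\end{theorem}
\begin{proof}
Take $c=\max(c_3+8,34)$. From $\rho\le0$ we get $n\le2g/3+2$. By \eqref{id}, $n^*\ge\chi-3+g/3$. So $n^*\ge31$ and $g\le3n^*$. It follows that $k^*>0$ and $g+k^*\le11n^*$. Hence $d^*\ge\binom{n^*-1}2-11n^*\ge3n^*$, and theorem \ref{allrho} applies.
\end{proof}

\begin{remark}\label{sharp}
The theorem is false with $c=9$. Langer's inequality \cite{Lan}, in the form given in \cite[section 1.3]{GS} with $\alpha=1/3$, says that $\frac53d+\frac{23}8k\le\frac89n^2-n$ for $n\ge10$. It shows that $\s$ is empty for $(n,d,k)=(13,3,46)$, where $\rho=-1$ and $\chi=9$. We do not know whether $c=9$ suffices for all large $n$. In theorem \ref{allrho}, the Pl\"ucker formulas require only $d^*\ge0$. The stronger hypothesis $d^*\ge3n^*$ comes from the cubic added in lemma \ref{reg}(b).
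\end{remark}

The previous theorems produce one component, and they say nothing about the Brill--Noether map. When there are not too many nodes, we can control this map on every curve. For $d=0$ the vanishing used below goes back to Zariski's work on cyclic multiple planes.

\begin{theorem}\label{every}
Let $n>12$ and $4d<(n-12)^2$, and let $k$ be arbitrary. Then every irreducible curve $\g$ of degree $n$ with $d$ nodes and $k$ cusps as singularities has $h^0(\cO_C(1))=3$ and surjective Brill--Noether map. Every component $\Sigma$ of $\s$ has $\dim\Sigma-8$ moduli. In particular, every component of the expected dimension has the expected number of moduli.
\end{theorem}
\begin{proof}
Let $\pi:X\to\p$ be the blow-up of the nodes, with exceptional curves $G_i$, and let $H$ be the pull-back of a line. The divisor $A=(n-12)H-2\sum G_i$ has $A^2>0$ and $A\cdot H>0$, so it is big. Let $A=P+M$ be its Zariski decomposition, with $P$ nef and big.

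Let $B$ be a non-exceptional component of $M$, with coefficient $\alpha$. Since $P\cdot B=0<P\cdot H$, there is an $i$ with $B\cdot G_i>0$ and $P\cdot G_i>0$. Then $G_i$ is not a component of $M$, and so
$$\alpha\le M\cdot G_i=2-P\cdot G_i<2.$$
The strict transform of $\g$ has self-intersection $n^2-4d>0$, so it is not a component of $M$. By Kodaira's lemma, for a suitable rational $\delta>0$, the class $P-\delta H$ contains an effective $\mathbb Q$-divisor $P'$ with coefficients as small as we wish.

The divisor $D=\frac56\g+\frac16\pi_*(M+P')$ then has degree less than $n-2$, and all its coefficients are less than $1$. So its multiplier ideal $\mathcal J(D)$ defines a finite scheme. This scheme contains the cusps, whose log canonical threshold is $5/6$. It contains the nodes, where $D$ has multiplicity at least $2$. Nadel's vanishing theorem \cite[theorem 9.4.8]{Laz} gives $H^1(\mathcal J(D)(n-5))=0$. So the singular points of $\g$ impose independent conditions in degree $n-5$, and lemma \ref{normal} gives the first claim. By the Euler sequence, $h^0(f^*T_{\p})=8$. Hence the fibres of the moduli map have dimension $8$.
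\end{proof}

\begin{thebibliography}{99}
\bibitem{Ah} L. Ahlfors, \emph{Conformal invariants}, McGraw-Hill, 1973.
\bibitem{AG} A. Arsie, C. Galati, \emph{Geometric $k$-normality of curves and applications}, arXiv:math/0402077.
\bibitem{G1} C. Galati, \emph{Number of moduli of irreducible families of plane curves with nodes and cusps}, arXiv:0704.0618.
\bibitem{G2} C. Galati, \emph{On the number of moduli of plane sextics with six cusps}, arXiv:0704.0622.
\bibitem{GK} G.-M. Greuel, U. Karras, \emph{Families of varieties with prescribed singularities}, Compositio Math. 69 (1989).
\bibitem{GS} G.-M. Greuel, E. Shustin, \emph{Plane algebraic curves with prescribed singularities}, arXiv:2008.02640.
\bibitem{KS} V. Kulikov, E. Shustin, \emph{Duality of planar and spacial curves: new insight}, arXiv:1412.1944.
\bibitem{La} O. Labs, \emph{Dessins d'enfants and hypersurfaces with many $A_j$-singularities}, arXiv:math/0505022.
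\bibitem{LZ} S. Lando, A. Zvonkin, \emph{Graphs on surfaces and their applications}, Springer, 2004.
\bibitem{Lan} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003).
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.
\bibitem{Se} E. Sernesi, \emph{On the existence of certain families of curves}, Invent. Math. 75 (1984).
\bibitem{Sh1} E. Shustin, \emph{Gluing of singular and critical points}, Topology 37 (1998).
\bibitem{Sh2} E. Shustin, \emph{A tropical approach to enumerative geometry}, St. Petersburg Math. J. 17 (2006).
\bibitem{W} J. Wahl, \emph{Deformations of plane curves with nodes and cusps}, Amer. J. Math. 96 (1974).
\end{thebibliography}
\end{document}
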